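\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wt}{\widetilde}

\title[SDEs driven by inhomogeneous singular L\'evy noise]{A short proof of weak well-posedness for SDEs driven by inhomogeneous singular L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a time-inhomogeneous SDE in $\R^d$ whose driving L\'evy process has independent coordinates, possibly of different orders. Kulczycki, Kulik and Ryznar proved that it has a unique weak solution, that the solution is Markov, and that in short time its transition density is close in $L^1$ to the density of one Euler step. We give a short proof of their theorem, under the same assumptions and with a larger exponent that does not depend on the dimension. The parametrix is an average of constant-coefficient semigroups over freezing points in a shrinking neighbourhood of the starting point. No pointwise heat kernel estimate is needed.
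\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{sde}
dX_t=\int V_t(X_{t-},z)\,N(dt,dz),\qquad V_t(x,z)=A_t(x)z+U_t(x,z),
\end{equation}
where $N$ is the jump measure of a L\'evy process $Z=(Z^1,\dots,Z^d)$ with independent symmetric coordinates. The matrix $A_t(x)$ is non-degenerate and H\"older continuous, and $U_t(x,z)$ is of higher order at $z=0$. The noise jumps only along the coordinate axes, and $A_t(x)$ turns these axes as $x$ varies. The jump measures at different points may therefore be mutually singular. In addition, each coordinate may have its own scale.

The main theorem of Kulczycki, Kulik and Ryznar \cite[Theorem~2.1]{KKR} says that \eqref{sde} is weakly well posed and has a transition density with principal part
\begin{equation}\label{euler}
\wt p_{t,s}(x,y)=\frac{1}{|\det A_t(x)|}\,G_{s-t}\big(A_t(x)^{-1}(y-x)\big),
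\end{equation}
where $G_r$ is the density of $Z_r$. Their parametrix has its coefficients frozen at the end point $y$. Such a kernel is not a probability density in $y$, and even its integrability is a problem. This is overcome in \cite{KKR} by truncating the noise at a time-dependent level, proving exponential bounds for the truncated densities and their derivatives, and integrating pointwise estimates of the error. Uniqueness is then obtained through approximate fundamental solutions.

We freeze the coefficients instead at a \emph{random point near the starting point}. The resulting operator is a mixture of Markov operators, so it is Markov. It is also smooth in the starting point, because derivatives fall on the mixing density and never on $A$. Its error consists of four terms, each estimated in a few lines in the supremum norm. All we need to know about the densities of the noise is an $L^1$ bound for their derivatives. Uniqueness, the Markov property and the density then follow from one application of It\^o's formula. No result of \cite{KKR} is used.

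Section~\ref{s2} gives the assumptions and statements and discusses earlier work. Section~\ref{s3} reduces everything to Proposition~\ref{key}, which is proved in Sections~\ref{s4} and~\ref{s5}. The appendix contains the standard compactness argument for existence.

\section{Main results}\label{s2}

\subsection{Assumptions}
The assumptions are those of \cite{KKR}. The processes $Z^k$ are independent, with characteristic exponents $\int_\R(1-\cos\zeta z)\,\nu_k(dz)$, where each $\nu_k$ is a symmetric infinite L\'evy measure. The L\'evy measure $\mu$ of $Z$ is the sum of the images of the $\nu_k$ under $z\mapsto ze_k$. The Pruitt functions $h_k(a)=\int_\R(1\wedge z^2a^{-2})\,\nu_k(dz)$ satisfy
\begin{equation}\label{wsc}
C_1\lambda^{-\alpha}h_k(a)\le h_k(\lambda a)\le C_2\lambda^{-\beta}h_k(a),\qquad a,\lambda\in(0,1],
\end{equation}
with $0<\alpha\le\beta\le2$ and $0<C_1\le1\le C_2$. There are two cases.

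\medskip\noindent\textbf{(A)} The measures $\nu_1,\dots,\nu_d$ coincide.

\medskip\noindent\textbf{(B)} They do not all coincide.

\medskip\noindent The coefficients are subject to the following condition.

\medskip\noindent\textbf{(C)} The function $U$ is continuous on $(0,\infty)\times\R^d\times\R^d$. For some $\gamma_1,\gamma_2\in(0,1]$, $\gamma_3>\max(1,\beta)$ and $C_3,\dots,C_7>0$, the matrices $A_t(x)=(a_{t,i,j}(x))$ and the function $U$ satisfy, for all values of the arguments,
\begin{gather*}
|a_{t,i,j}(x)|\le C_3,\qquad |\det A_t(x)|\ge C_4,\qquad |U_t(x,z)|\le C_7|z|^{\gamma_3},\\
|a_{t,i,j}(x)-a_{t,i,j}(y)|\le C_5|x-y|^{\gamma_1},\qquad |a_{s,i,j}(x)-a_{t,i,j}(x)|\le C_6|s-t|^{\gamma_2}.
\end{gather*}
In case \textbf{(B)} the indices must also be balanced.

\medskip\noindent\textbf{(D)} $\quad\beta/\alpha<1+\gamma_1,\qquad 1/\alpha-1/\beta<\gamma_2,\qquad \beta/\alpha<\gamma_3$.

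\medskip
A \emph{weak solution started at $(t,x)$} is a c\`adl\`ag adapted process $X$, on a filtered probability space carrying an $(\cF_s)$-L\'evy process $Z$ with the above law, such that
\begin{equation}\label{sde2}
X_s=x+\int_t^sA_r(X_{r-})\,dZ_r+\sum_{t<r\le s}U_r(X_{r-},\Delta Z_r),\qquad s\ge t.
\end{equation}
The sum converges absolutely, since $\int(1\wedge|z|^{\gamma_3})\,\mu(dz)<\infty$ by Lemma~\ref{jumps}.

Throughout, $c$ denotes a positive constant, which may change from line to line and depends only on $d,\alpha,\beta,\gamma_1,\gamma_2,\gamma_3,C_1,\dots,C_7$ and $h_1(1),\dots,h_d(1)$. Dependence on a further parameter is shown by a subscript.

\subsection{Main statements}
Put
\[
\sigma=0,\quad \eps_U=\frac\alpha\beta\Big(1-\frac1{\gamma_3}\Big)\ \text{ in case \textbf{(A)}};\qquad
\sigma=\frac1\alpha-\frac1\beta,\quad \eps_U=1-\frac{\beta}{\alpha\gamma_3}\ \text{ in case \textbf{(B)}},
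\]
and in both cases
\begin{equation}\label{eps}
b=\frac12\Big(\min\Big\{\frac{\gamma_1}{\beta},\gamma_2\Big\}-\sigma\Big),\qquad
\eps=\min\Big\{\frac{\alpha b}{2},\eps_U\Big\}.
\end{equation}
In case \textbf{(A)} the numbers $b$ and $\eps_U$ are positive. In case \textbf{(B)} their positivity is exactly condition \textbf{(D)}. Note that $b\le1/(2\beta)$, so $\eps\le1/4$.

\begin{theorem}\label{main}
Let \textbf{(C)} hold, and in case \textbf{(B)} let \textbf{(D)} hold as well. From every starting point, \eqref{sde} has a weak solution, which is unique in law. It is a time-inhomogeneous Markov process with a transition density $p_{t,s}(x,y)$, and
\begin{equation}\label{residual}
\int_{\R^d}|p_{t,s}(x,y)-\wt p_{t,s}(x,y)|\,dy\le c\,(s-t)^{\eps},\qquad 0\le t<s,\quad x\in\R^d.
\end{equation}
\end{theorem}

\begin{remark}\label{compare}
Theorem~2.1 of \cite{KKR} is this statement with $\eps$ replaced by the number $\eps_0$ of \cite[Remark~5.1]{KKR}. We check that $\eps_0<\eps$. The number $\eps_0$ is a minimum of four terms. The smaller of the first two equals $\alpha b/(d+3)$, so $\eps_0<\alpha b/2$. In case \textbf{(B)} the fourth term is
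\[
\frac{\gamma_3-\beta/\alpha}{\gamma_3+\beta(1+d/\alpha)}<\eps_U.
\]
In case \textbf{(A)} it is
\[
\frac{\gamma_3-1}{\gamma_3-1+\beta(1+(d+1)/\alpha)}<\frac{\alpha(\gamma_3-1)}{2\beta},
\]
and the right-hand side is at most $\eps_U$ if $\gamma_3\le2$. If $\gamma_3>2$, then $\eps_U>\alpha/(2\beta)>\alpha b/2>\eps_0$. Since the left-hand side of \eqref{residual} never exceeds $2$, the bound with $\eps_0$ follows for all $t<s$.
\end{remark}

The strong Feller property follows with little extra work.

\begin{corollary}\label{holder}
Under the same assumptions, let $P_{t,s}f(x)=\int p_{t,s}(x,y)f(y)\,dy$. If $0<\gamma<\alpha$ and $\gamma\le1$, then for every bounded Borel function $f$,
\[
|P_{t,s}f(x)-P_{t,s}f(x')|\le c_\gamma|x-x'|^\gamma\big(1\wedge(s-t)\big)^{-\gamma/\alpha}\|f\|_\infty .
\]
\end{corollary}

This contains \cite[Theorem~2.3]{KKR}, where the power of $s-t$ is $-\gamma'/\alpha$ with $\gamma'>\gamma$. We do not treat the uniform bound of \cite[Theorem~2.2]{KKR}, a separate result that needs an additional hypothesis.

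\subsection{An example}
\begin{example}
Let $Z^k$ be symmetric $\alpha_k$-stable, with $\alpha=\min_k\alpha_k$ and $\beta=\max_k\alpha_k$, and let $U=0$. Then $\gamma_3$ can be taken arbitrarily large. Theorem~\ref{main} applies with
\[
\eps=\frac\alpha4\Big(\min\Big\{\frac{\gamma_1}{\beta},\gamma_2\Big\}-\frac1\alpha+\frac1\beta\Big)
\]
whenever this number is positive. By Remark~\ref{compare}, $\eps_0\le2\eps/(d+3)$ here.
\end{example}

\subsection{Literature overview}
For independent stable coordinates with a common index, weak uniqueness is due to Bass and Chen \cite{BC}. Chaker \cite{Ch} allowed different indices for diagonal matrices. Parametrix constructions for singular noise were developed by Kulczycki, Ryznar and Sztonyk \cite{KRS}, Kulczycki and Ryznar \cite{KR}, and Knopova, Kulik and Schilling \cite{KKS}. These led to \cite{KKR}, and a drift was added in \cite{KKR2} by reduction to \cite{KKR}. Chen, Hao and Zhang \cite{CHZ} obtained regularity from integral heat kernel bounds and Littlewood--Paley theory, for a common stable index and Lipschitz matrices. Existence of densities was studied by other methods in \cite{DF,FJR}.

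Several ideas below are borrowed. Gluing constant-coefficient solutions by a partition of unity is classical in Schauder theory; see \cite{EM} for one instance. Auxiliary scales that shrink with time appear in the mollified drift of \cite{Ku} and in the truncation of \cite{KKS,KKR}. The Volterra series in the supremum operator norm is used as in \cite{KKS,KKR}. Proving uniqueness by testing an arbitrary solution against a parametrix is the method of Bass and Perkins \cite{BP}; see also Menozzi \cite{Me}. Lemma~\ref{density} is an estimate of a known type. Its proof uses the splitting of jumps of Schilling, Sztonyk and Wang \cite{SSW} and an inequality of Grzywny and Szczypkowski \cite{GS}. What this paper adds is the choice \eqref{P0} and the estimate of its error.

\section{Road map to the proofs}\label{s3}

\subsection{The parametrix method}
Let $\cA=\{A_t(x):t\ge0,\ x\in\R^d\}$. By \textbf{(C)}, $|B|+|B^{-1}|\le c$ for all $B\in\cA$. Write
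\[
D_yv(x)=\tfrac12\big(v(x+y)+v(x-y)\big)-v(x).
\]
The semigroup of the L\'evy process $BZ$ and its generator are
\[
S^B_rf(x)=\E f(x+BZ_r),\qquad L^Bv(x)=\sum_{k=1}^d\int_\R D_{zBe_k}v(x)\,\nu_k(dz).
\]
The operator with kernel \eqref{euler} is $\wt P_{t,s}f(x)=S^{A_t(x)}_{s-t}f(x)$. Put
\begin{equation}\label{gen}
L_tv(x)=L^{A_t(x)}v(x)+\int_{\R^d}\big[v(x+V_t(x,z))-v(x+A_t(x)z)\big]\,\mu(dz).
\end{equation}
Let $X$ be a weak solution, and let $w\in C^{1,2}$ be bounded together with its derivatives. By It\^o's formula and the symmetry of $\mu$,
\begin{equation}\label{ito}
w(s,X_s)-\int_t^s(\partial_r+L_r)w(r,X_r)\,dr\quad\text{is a martingale.}
\end{equation}
We look for operators $P^{(0)}_{t,s}$ that tend to the identity as $t\uparrow s$ and whose error
\[
Q_{t,s}f=(\partial_t+L_t)P^{(0)}_{t,s}f
\]
has an integrable singularity at $t=s$.

\subsection{Choice of the zero-order approximation}
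Let $\tau_0=\min\{1,1/h_1(1),\dots,1/h_d(1)\}$. Fix a smooth probability density $\varphi$ supported in the unit ball of $\R^d$. For $0<u\le\tau_0$ set
\[
\theta=u^{b},\qquad \delta=u^{1/\beta-b},\qquad \varphi_u(x)=\delta^{-d}\varphi(x/\delta),
\]
and define
\begin{equation}\label{P0}
P^{(0)}_{t,s}f(x)=\int_{\R^d}\varphi_u(x-\xi)\,S^{A_s(\xi)}_uf(x)\,d\xi,\qquad u=s-t.
\end{equation}
The radius $\delta$ meets two requirements. It is much larger than the typical displacement of the noise in time $u$, so the noise hardly feels the weight $\varphi_u$. It is also so small that the matrices being averaged give almost the same law. In both respects the gain is the small factor $\theta$; see \eqref{scales} and \eqref{close}.

\subsection{Functional analytical framework}
Let $B_b$ be the space of bounded Borel functions on $\R^d$. We write $\|\cdot\|$ for the supremum norm and for the corresponding operator norm. A bounded operator $T$ on $B_b$ is an \emph{integral operator} if $Tf(x)=\int T(x,y)f(y)\,dy$ with a measurable kernel. In that case $\|T\|=\sup_x\int|T(x,y)|\,dy$. By the Radon--Nikodym theorem with a parameter, $T$ is an integral operator if and only if
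\begin{equation}\label{crit}
f_n\to f\ \text{boundedly and Lebesgue-a.e.}\quad\Longrightarrow\quad Tf_n\to Tf\ \text{pointwise}.
\end{equation}

\begin{proposition}\label{key}
Let $f\in B_b$ and $0<s-t\le\tau_0$.

\textup{(a)} The function $(t,x)\mapsto P^{(0)}_{t,s}f(x)$ is of class $C^{1,2}$, and its derivatives are bounded when $s-t$ is bounded away from $0$. Both $P^{(0)}_{t,s}$ and $Q_{t,s}$ are integral operators, and $P^{(0)}_{t,s}f(x)$, $Q_{t,s}f(x)$ are measurable in $(t,s,x)$.

\textup{(b)} We have
\begin{align}
\|P^{(0)}_{t,s}-\wt P_{t,s}\|&\le c\,(s-t)^{\eps},\label{k1}\\
\|\nabla P^{(0)}_{t,s}f\|&\le c\,(s-t)^{-1/\alpha}\|f\|,\label{k2}\\
\|Q_{t,s}\|&\le c\,(s-t)^{\eps-1}.\label{k3}
\end{align}
\end{proposition}

We now derive the main results from this proposition. Choose $\tau\in(0,\tau_0]$ with $c\tau^\eps/\eps\le1/2$, where $c$ is the constant in \eqref{k3}. For $0<s-t\le\tau$ define
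\[
P^{(n+1)}_{t,s}f(x)=\int_t^sP^{(n)}_{t,r}Q_{r,s}f(x)\,dr,\qquad P_{t,s}=\sum_{n\ge0}P^{(n)}_{t,s}.
\]
Since $\|P^{(0)}_{t,s}\|=1$, induction gives $\|P^{(n)}_{t,s}\|\le2^{-n}$. Hence $\|P_{t,s}\|\le2$ and
\begin{equation}\label{volterra}
P_{t,s}=P^{(0)}_{t,s}+\int_t^sP_{t,r}Q_{r,s}\,dr.
\end{equation}
By dominated convergence, each $P^{(n)}_{t,s}$ satisfies \eqref{crit}, and so does their sum. Thus $P_{t,s}$ is an integral operator.

\subsection{Weak uniqueness and the Markov property}
Let $X$ be any weak solution started no later than $t$. Let $F\in\cF_t$, $t<s\le t+\tau$ and $f\in C_c(\R^d)$. Apply \eqref{ito} to $w(r,x)=P^{(0)}_{r,s}f(x)$ on $[t,s']$ and let $s'\uparrow s$. We have $X_{s-}=X_s$ a.s., and
\[
\|P^{(0)}_{s',s}f-f\|\le\sup_{B\in\cA}\|S^B_{s-s'}f-f\|\to0
\]
because $f$ is uniformly continuous. Using \eqref{k3} for the time integral, we obtain
\begin{equation}\label{tested}
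\E\big[1_Ff(X_s)\big]=\E\big[1_FP^{(0)}_{t,s}f(X_t)\big]+\int_t^s\E\big[1_FQ_{r,s}f(X_r)\big]\,dr.
\end{equation}
Each side is the integral of $f$ against a finite signed measure, so \eqref{tested} holds for all $f\in B_b$.

Put $m_s(f)=\E[1_F(f(X_s)-P_{t,s}f(X_t))]$. By \eqref{volterra} and \eqref{tested},
\[
m_s(f)=\int_t^sm_r(Q_{r,s}f)\,dr.
\]
The number $M=\sup\{|m_s(f)|:\|f\|\le1,\ t<s\le t+\tau\}$ is at most $3$, and the choice of $\tau$ gives $M\le M/2$. So $M=0$, that is,
\begin{equation}\label{markov}
\E[f(X_s)\mid\cF_t]=P_{t,s}f(X_t),\qquad f\in B_b.
\end{equation}

For arbitrary $t<s$, take a partition $t=t_0<\dots<t_n=s$ of mesh at most $\tau$. Successive conditioning gives \eqref{markov} with $P_{t,s}=P_{t_0,t_1}\cdots P_{t_{n-1},t_n}$, which is again an integral operator. A solution started at $(t,x)$ exists by Appendix~\ref{app}, and for it \eqref{markov} gives $P_{t,s}f(x)=\E f(X_s)$. Hence $P_{t,s}$ does not depend on the partition, its kernel $p_{t,s}(x,\cdot)$ is a probability density, and $P_{t,r}P_{r,s}=P_{t,s}$. Thus every weak solution is Markov with the same transition density $p_{t,s}(x,y)$, and its law is determined by its starting point.

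\subsection{The rest of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Only \eqref{residual} remains. For $s-t\le\tau$, by \eqref{volterra}, \eqref{k1} and \eqref{k3},
\[
\|P_{t,s}-\wt P_{t,s}\|\le c(s-t)^\eps+c\int_t^s(s-r)^{\eps-1}\,dr\le c(s-t)^\eps.
\]
For $s-t>\tau$ the left-hand side is at most $2\le2\tau^{-\eps}(s-t)^\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{holder}]
Fix $t,x,x'$ and let $H(s)=\int|p_{t,s}(x,y)-p_{t,s}(x',y)|\,dy$. This function is non-increasing and at most $2$. By \eqref{volterra}, \eqref{k2}, \eqref{k3} and the inequality $1\wedge a\le a^\gamma$,
\[
H(s)\le c|x-x'|^\gamma(s-t)^{-\gamma/\alpha}+c\int_t^sH(r)(s-r)^{\eps-1}\,dr,\qquad s-t\le\tau.
\]
For $\tau'\le\tau$, the finite number $H^*=\sup_{t<s\le t+\tau'}(s-t)^{\gamma/\alpha}H(s)$ therefore satisfies $H^*\le c|x-x'|^\gamma+c_\gamma(\tau')^\eps H^*$; here we use $\gamma<\alpha$. Choosing $\tau'$ with $c_\gamma(\tau')^\eps\le1/2$ proves the claim for $s-t\le\tau'$. For larger $s$ it follows from the monotonicity of $H$.
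\end{proof}

\section{One-dimensional density}\label{s4}

Fix $u\in(0,\tau_0]$. Each $h_k$ is continuous and strictly decreasing, with $h_k(0+)=\infty$. We can thus define $\rho_k\in(0,1]$ by $h_k(\rho_k)=1/u$. Let $\rho_*=\min_k\rho_k$. Taking $a=1$ and $\lambda=\rho_k$ in \eqref{wsc} gives
\begin{equation}\label{rho}
c^{-1}u^{1/\alpha}\le\rho_k\le c\,u^{1/\beta}.
\end{equation}
Since $\theta\delta=u^{1/\beta}$, and since $\rho_k=\rho_*$ in case \textbf{(A)}, we have in both cases
\begin{equation}\label{scales}
\frac1\delta\le\frac{c\,\theta}{\rho_k},\qquad \frac{u^\sigma}{\rho_*}\le\frac{c}{\rho_k}.
\end{equation}
In the two proofs below we drop the index $k$.

\begin{lemma}\label{density}
For $r\ge u/2$ the variable $Z^k_r$ has a smooth density $g$, and $\|g^{(n)}\|_{L^1}\le c_n\rho_k^{-n}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $K(a)=a^{-2}\int_{|z|\le a}z^2\,\nu(dz)$ and $\lambda=(C_1/2)^{1/\alpha}$. For $a\le1$, by \eqref{wsc},
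\[
2h(a)\le h(\lambda a)\le\lambda^{-2}K(a)+h(a),
\]
so $K(a)\ge\lambda^2h(a)$. Write $Z^k_r=\rho Y+Y'$, where $\rho Y$ is the compensated sum of the jumps of size at most $\rho$ up to time $u/2$. Then $Y$ and $Y'$ are independent, and $Y$ has characteristic function $e^{-\Psi}$, where
\[
\Psi(\zeta)=\frac u2\int_{|z|\le\rho}\big(1-\cos(\zeta z/\rho)\big)\,\nu(dz).
\]
We have $|\Psi'(\zeta)|\le uK(\rho)|\zeta|\le|\zeta|$. For $|\zeta|\ge1$, the inequality $1-\cos a\ge a^2/3$ on $[-1,1]$ and \eqref{wsc} give
\[
\Psi(\zeta)\ge\frac u6K(\rho/|\zeta|)\ge\frac{\lambda^2u}{6}\,h(\rho/|\zeta|)\ge\frac{\lambda^2C_1}{6}\,|\zeta|^\alpha.
\]
Hence $Y$ has a smooth density $q$ with bounded derivatives, and the function $\zeta^ne^{-\Psi(\zeta)}$ and its first derivative have $L^2$ norms at most $c_n$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\|q^{(n)}\|_{L^1}^2\le\pi\int_\R(1+y^2)\,|q^{(n)}(y)|^2\,dy\le c_n.
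\]
Scaling by $\rho$ produces the factor $\rho^{-n}$, and convolution with the law of $Y'$ does not increase $L^1$ norms.
\end{proof}

\begin{lemma}\label{jumps}
For each $k$,
\[
\textup{(a)}\ \int_\R\Big(1\wedge\frac{\theta z^2}{\rho_k^2}\Big)\,\nu_k(dz)\le c\,u^{\eps-1},\qquad
\textup{(b)}\ \int_\R\Big(1\wedge\frac{|z|^{\gamma_3}}{\rho_*}\Big)\,\nu_k(dz)\le c\,u^{\eps-1}.
\]
\end{lemma}

\begin{proof}
(a) The integral equals $h(\rho/\sqrt\theta)$. If $\rho/\sqrt\theta\le1$, then by \eqref{wsc} it is at most $C_1^{-1}\theta^{\alpha/2}h(\rho)=C_1^{-1}u^{\alpha b/2-1}$. Otherwise it is at most $h(1)$. Both bounds suffice, since $u\le1$.

(b) Let $R=\rho_*^{1/\gamma_3}$, so that $\rho_*\le R\le1$. Since $\nu(|z|>a)\le h(a)$ and $\gamma_3>\beta$, the integral equals
\[
\gamma_3\int_0^1\lambda^{\gamma_3-1}\nu(|z|>\lambda R)\,d\lambda\le C_2\gamma_3\,h(R)\int_0^1\lambda^{\gamma_3-\beta-1}\,d\lambda= c\,h(R).
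\]
Now use \eqref{wsc} and \eqref{rho}. In case \textbf{(A)} we have $\rho=\rho_*$, and
\[
h(R)\le C_1^{-1}(\rho/R)^\alpha h(\rho)=C_1^{-1}\rho^{\alpha(1-1/\gamma_3)}u^{-1}\le c\,u^{\eps_U-1}.
\]
In case \textbf{(B)}, $h(R)\le C_2h(1)R^{-\beta}\le c\,u^{-\beta/(\alpha\gamma_3)}=c\,u^{\eps_U-1}$.
\end{proof}

\section{Parametrix construction}\label{s5}

We keep the notation of Section~\ref{s4} and write $\partial_y=y\cdot\nabla$. Call two matrices $A,B$ \emph{neighbours} if $A=A_t(x)$ and $B=A_s(\xi)$ with $|s-t|\le u$ and $|x-\xi|\le2\delta$. By \eqref{eps}, both $\gamma_1/\beta$ and $\gamma_2$ are at least $\sigma+2b$. As $\gamma_1\le1$, neighbours satisfy
\begin{equation}\label{close}
|A-B|\le c(\delta^{\gamma_1}+u^{\gamma_2})\le c(u^{\gamma_1/\beta-b}+u^{\gamma_2})\le c\,u^\sigma\theta.
\end{equation}

\begin{lemma}\label{frozen}
Let $A,B$ be neighbours, $r\ge u/2$, $\|f\|\le1$ and $v=S^B_rf$. Then
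\begin{itemize}
\item[(a)] $\|\nabla v\|\le c/\rho_*$ and $\|\partial_{Ae_k}v\|\le c/\rho_k$;
\item[(b)] $\|(L^A-L^B)v\|\le c\,u^{\eps-1}$;
\item[(c)] $\|S^A_u-S^B_u\|\le c\,u^\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Consider the norm $|y|_*=\sum_j|(B^{-1}y)_j|/\rho_j$ on $\R^d$. We have
\[
v(x)=\int_{\R^d} f(Bz)\,G_r(z-B^{-1}x)\,dz,
\]
and $G_r$ is a product of one-dimensional densities. Lemma~\ref{density} therefore gives
\begin{equation}\label{deriv}
\|\partial_yv\|\le c|y|_*,\qquad\|\partial_y\partial_{y'}v\|\le c|y|_*|y'|_*.
\end{equation}
Clearly $|y|_*\le c|y|/\rho_*$ and $|Be_k|_*=1/\rho_k$. By \eqref{close} and \eqref{scales},
\begin{equation}\label{columns}
|(A-B)e_k|_*\le\frac{c\,u^\sigma\theta}{\rho_*}\le\frac{c\,\theta}{\rho_k},\qquad\text{and hence}\qquad|Ae_k|_*\le\frac c{\rho_k}.
\end{equation}
This proves (a).

(b) With $y_\lambda=\lambda y+(1-\lambda)y'$,
\[
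D_yv(x)-D_{y'}v(x)=\frac12\int_0^1\big[\partial_{y-y'}v(x+y_\lambda)-\partial_{y-y'}v(x-y_\lambda)\big]\,d\lambda.
\]
By \eqref{deriv}, the absolute value of this expression is at most $c|y-y'|_*(|y|_*+|y'|_*)$. It is also at most $2$. So \eqref{columns} yields
\[
\|D_{zAe_k}v-D_{zBe_k}v\|\le c\Big(1\wedge\frac{\theta z^2}{\rho_k^2}\Big),
\]
and (b) follows from Lemma~\ref{jumps}(a).

(c) The norm in question is the total variation of a signed measure, so it suffices to test it on $f\in C_c^\infty(\R^d)$ with $\|f\|\le1$. The convolution semigroups and their generators all commute on such functions, and
\[
S^A_uf-S^B_uf=\int_0^{u/2}S^A_r(L^A-L^B)S^B_{u-r}f\,dr+\int_{u/2}^uS^B_{u-r}(L^A-L^B)S^A_rf\,dr.
\]
Apply (b) to both integrands, exchanging the roles of $A$ and $B$ in the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $\|f\|\le1$, and write $u=s-t$, $v_\xi=S^{A_s(\xi)}_uf$ and $w=P^{(0)}_{t,s}f$. By Lemma~\ref{density}, the spatial derivatives of $S^B_rf$ of any given order are bounded, uniformly in $B\in\cA$ and in $r$ bounded away from $0$. By the semigroup property, $\partial_rS^B_rf=L^BS^B_rf$ for $r>0$. We may thus differentiate \eqref{P0} under the integral sign, which gives the regularity stated in (a).

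The function $\varphi_u$ and its derivatives vanish outside the ball of radius $\delta$. Since $\delta$ is a power of $u$,
\begin{equation}\label{phi}
\|\nabla\varphi_u\|_{L^1}\le\frac c\delta,\qquad\|\nabla^2\varphi_u\|_{L^1}\le\frac c{\delta^2},\qquad\|\partial_u\varphi_u\|_{L^1}\le\frac cu,\qquad\int_{\R^d}\partial_u\varphi_u\,dx=0.
\end{equation}
Every matrix $A_s(\xi)$ that contributes to \eqref{P0} is a neighbour of $A_t(x)$, so Lemma~\ref{frozen}(c) gives \eqref{k1}. By \eqref{phi}, Lemma~\ref{frozen}(a) and \eqref{scales},
\begin{equation}\label{gradw}
\|\nabla w\|\le\frac c\delta+\frac c{\rho_*}\le\frac c{\rho_*}.
\end{equation}
Together with \eqref{rho}, this gives \eqref{k2}.

To prove \eqref{k3}, fix $x$ and put $A=A_t(x)$. The product rule for $D_y$ reads
\[
D_yw(x)=\int\varphi_u(x-\xi)\,D_yv_\xi(x)\,d\xi+\Gamma(y),
\]
where
\begin{align*}
\Gamma(y)={}&\int D_y\varphi_u(x-\xi)\,v_\xi(x-y)\,d\xi\\
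&+\frac12\int\big[\varphi_u(x+y-\xi)-\varphi_u(x-\xi)\big]\big[v_\xi(x+y)-v_\xi(x-y)\big]\,d\xi.
\end{align*}
By \eqref{gen} and $\partial_t=-\partial_u$, we therefore have $Q_{t,s}f(x)=\mathrm I+\mathrm{II}+\mathrm{III}+\mathrm{IV}$, where
\begin{align*}
\mathrm I&=\int\varphi_u(x-\xi)\,\big(L^A-L^{A_s(\xi)}\big)v_\xi(x)\,d\xi,\\
\mathrm{II}&=-\int\partial_u\varphi_u(x-\xi)\,\big[v_\xi(x)-S^A_uf(x)\big]\,d\xi,\\
\mathrm{III}&=\sum_{k=1}^d\int_\R\Gamma(zAe_k)\,\nu_k(dz),\\
\mathrm{IV}&=\int_{\R^d}\big[w(x+Az+U_t(x,z))-w(x+Az)\big]\,\mu(dz).
\end{align*}
In $\mathrm{II}$ we have subtracted the number $S^A_uf(x)$, as the last identity in \eqref{phi} allows. We show that each term is at most $c\,u^{\eps-1}$ in absolute value.

\emph{Term} I. The bound follows directly from Lemma~\ref{frozen}(b).

\emph{Term} II. The bracket is at most $c\,u^\eps$ in absolute value by Lemma~\ref{frozen}(c), and $\|\partial_u\varphi_u\|_{L^1}\le c/u$.

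\emph{Term} III. We always have $|\Gamma(y)|\le4$. Let $y=zAe_k$, so that $|y|\le c|z|$. If $|y|\le\delta$, only points with $|\xi-x|\le2\delta$ contribute to $\Gamma(y)$, and for these $A_s(\xi)$ is a neighbour of $A$. Then \eqref{phi}, Lemma~\ref{frozen}(a) and \eqref{scales} give
\[
|\Gamma(y)|\le c\Big(\frac{z^2}{\delta^2}+\frac{|z|}{\delta}\cdot\frac{|z|}{\rho_k}\Big)\le\frac{c\,\theta z^2}{\rho_k^2}.
\]
If $|y|>\delta$, the same bound holds because $4\le cz^2/\delta^2$. Hence $|\Gamma(zAe_k)|\le c(1\wedge\theta z^2/\rho_k^2)$, and Lemma~\ref{jumps}(a) applies.

\emph{Term} IV. By \eqref{gradw}, \textbf{(C)} and $\|w\|\le1$, the integrand is at most $c(1\wedge|z|^{\gamma_3}/\rho_*)$ in absolute value. Lemma~\ref{jumps}(b) applies. This completes the proof of \eqref{k3}.

Finally, let $f_n\to f$ boundedly and almost everywhere. The corresponding functions $v_\xi$ and $w$ converge pointwise, since $Z_u$ has a density. The terms I--IV are integrals of finite differences of these functions, and the majorants used above are uniform in $n$. Dominated convergence gives \eqref{crit} for $P^{(0)}_{t,s}$ and $Q_{t,s}$. Measurability in $(t,s,x)$ follows from the same formulas and Fubini's theorem.
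\end{proof}

\appendix
\section{Existence of a weak solution}\label{app}

We use two standard facts about c\`adl\`ag adapted processes and the Skorokhod topology.

\emph{Aldous's criterion} \cite[Theorem~VI.4.5]{JS}. A sequence $W^n$ is tight if the following two conditions hold. For each $s$, the variables $\sup_{r\le s}|W^n_r|$ are tight. For each $\eta>0$, the probability $\mathbb P(\sup_{r\le u}|W^n_{T+r}-W^n_T|>\eta)$ tends to $0$ as $u\downarrow0$, uniformly in $n$ and in bounded stopping times $T$.

\emph{Convergence of stochastic integrals} \cite[Theorem~2.2]{KP}. Let $(H^n,Z^n)\to(H,Z)$ in probability. Suppose that replacing each jump $z$ of $Z^n$ by $z/(1\vee|z|)$ gives a martingale $M^n$, for a filtration to which $(H^n,Z^n)$ is adapted, and that $\sup_n\E[M^n]_s<\infty$ for all $s$. Then $\int H^n_{r-}\,dZ^n_r\to\int H_{r-}\,dZ_r$ in probability.

\smallskip
After a shift of time we may start at $(0,x)$. Let $Z^n$ be the compound Poisson process formed by the jumps of $Z$ of size greater than $1/n$. By symmetry, $Z^n\to Z$ locally uniformly in probability. Let $X^n$ solve \eqref{sde2} with $Z^n$ in place of $Z$; it is constructed one jump at a time. Put $W^n=(X^n,Z^n)$.

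The jumps of $W^n$ at times when $|\Delta Z|>1$ arrive at a fixed finite rate, and their sizes are at most $c|\Delta Z|^{\gamma_3}$. The rest of $W^n$ is the sum of two processes. One is a martingale whose predictable quadratic variation grows at rate at most $c$. The variation of the other is dominated by $C_7\sum|\Delta Z|^{\gamma_3}1_{\{|\Delta Z|\le1\}}$. By the inequalities of Doob and Markov, the first condition of Aldous's criterion holds, and the probability in the second is at most $cu(1+\eta^{-2})$. So $W^n$ is tight.

By Skorokhod's representation we may assume that $W^n\to(X,Z)$ a.s.\ along a subsequence. The future increments of $Z^n$ are independent of the past of $W^n$, and this property passes to the limit. Hence $Z$ is a L\'evy process with the required law for the filtration generated by $(X,Z)$.

It remains to pass to the limit in \eqref{sde2}, at a time $s$ at which $(X,Z)$ is a.s.\ continuous. The stochastic integrals converge by the second fact, with $H^n_r=A_r(X^n_r)$. Indeed, $M^n$ is a martingale by symmetry, and $\E[M^n]_s\le s\int(1\wedge|z|^2)\,\mu(dz)$.

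For the sums, take $\eta>0$ with $\mu(|z|=\eta)=0$. The finitely many jumps of $Z^n$ in $(0,s]$ of size greater than $\eta$ converge, in time and in value, to those of $Z$. The left limits of $X^n$ at these times converge as well. As $U$ is continuous, this part of the sum converges. The remaining part, for each $n$ and for the limit, has expected absolute value at most $C_7s\int_{|z|\le\eta}|z|^{\gamma_3}\mu(dz)$, which tends to $0$ with $\eta$. Thus \eqref{sde2} holds a.s.\ for all but countably many $s$, and by right-continuity for all $s$. \qed

\end{document}
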